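\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{TheoremABC}{Theorem}
\renewcommand{\theTheoremABC}{\Alph{TheoremABC}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The Kempf--Ness theorem for singular Riemannian foliations and the inequalities defining leaf spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
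\maketitle

\begin{abstract}
The basic polynomials of a singular Riemannian foliation of a round sphere with closed leaves embed the leaf space into a real algebraic variety. For the orbits of a compact group, Procesi and Schwarz showed that the image is the locus where the Gram matrix of the gradients of the generators is positive semidefinite. We prove this for every such foliation, and more generally for every manifold submetry of a round sphere.

The main step is a Kempf--Ness theorem in which no group acts: a vector $x+\ii y$ has minimal length in its complex level set if and only if $y$ is normal to the leaf through $x$, and two minimal vectors lie in the same level set if and only if they define the same path in the leaf space. As further applications we obtain a formula for the minimal length in terms of basic polynomials, show that every complex level set has the homotopy type of a real leaf, and identify the space of geodesics of the leaf space with a complex projective variety.
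\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Singular Riemannian foliations of round spheres generalize the orbit decompositions of orthogonal representations. They include the isoparametric foliations \cite{Munzner,FKM} and the Clifford foliations \cite{Radeschi}, many of which are not given by any group action. Nevertheless, a good part of classical invariant theory holds for them. Lytchak--Radeschi \cite{LR} proved that, when the leaves are closed, the basic polynomials are finitely generated and separate the leaves. Mendes--Radeschi \cite{MRslice,MR20,MR23} proved a slice theorem and characterized the algebras which occur. In particular the leaf space is a semialgebraic set. To our knowledge, inequalities which define this set have been known only for group actions, by the theorem of Procesi--Schwarz \cite{PS}, and in explicit examples.

We solve this problem in general (Theorem \ref{ThmB}). The solution rests on an extension of the Kempf--Ness theorem \cite{KN} to foliations (Theorem \ref{ThmA}). It also leads to a sharp length formula (Theorem \ref{ThmC}) and to a retraction theorem for the complex level sets (Theorem \ref{ThmD}).

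\medskip
\textbf{Setup.} $V$ is a Euclidean vector space of dimension $n$ and $V^c=V\oplus\ii V$ is its complexification. We write $v\cdot w$ for the complex bilinear extension of the inner product, so that $|z|^2=z\cdot\bar z$. Polynomials on $V$ are regarded as holomorphic functions on $V^c$. We put
$$r^2(z):=z\cdot z,\qquad \Delta:=\sum_j\partial_j^2,\qquad \Gamma(f,g):=\nabla f\cdot\nabla g .$$
A \textbf{Laplacian algebra} is a unital subalgebra $A\subset\R[V]$ with $r^2\in A$ and $\Delta A\subset A$. We fix one and write $A^c:=A\otimes\C$. It is generated by finitely many homogeneous polynomials $f_1,\dots,f_k$ of positive degree (see Lemma \ref{LemmaE}). They define the map
$$\sigma:=(f_1,\dots,f_k):V^c\to\C^k .$$
The \textbf{leaf} through $x\in V$ is the real level set $L_x:=\{x'\in V\,|\,\sigma(x')=\sigma(x)\}$.

Laplacian algebras are exactly the algebras of basic polynomials of manifold submetries of the unit sphere, that is, of its partitions into equidistant compact submanifolds \cite{MR20,MR23}. This class contains the singular Riemannian foliations with closed leaves and the orbit decompositions of compact subgroups of $O(V)$. The only result from this theory which our proofs use is the following.

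\begin{Theorem}[\textbf{Mendes--Radeschi} \cite{MR20,MR23}]\label{ThmMR}
Every leaf $L$ of a Laplacian algebra is a compact smooth submanifold of $V$, possibly disconnected, and the function $\dist(\cdot,L)$ is constant on every leaf.
\end{Theorem}

\subsection{Geometric invariant theory for Laplacian algebras}

Let $Z\subset\C^k$ be the zero set of the ideal of relations among $f_1,\dots,f_k$. This is the affine variety with coordinate ring $A^c$, and $Z=\sigma(V^c)$. If $A=\R[V]^K$ for a compact group $K\subset O(V)$, then $Z$ is the GIT quotient $V^c/\!/K^c$. The moment map of the $K$-action on $V^c$ vanishes at $x+\ii y$ precisely when $y$ is normal to the orbit through $x$. This condition makes sense for every foliation.

\begin{Definition}\label{DefMain}
Let $z=x+\ii y$ and $z'=x'+\ii y'$ with $x,y,x',y'\in V$.
\begin{enumerate}
\item $z$ is called \textbf{horizontal} if $y\perp T_xL_x$. The set of horizontal vectors is denoted by $\N$.
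\item $z$ is called \textbf{minimal} if $|z|\le|w|$ for all $w\in V^c$ with $\sigma(w)=\sigma(z)$.
\item $z$ and $z'$ are called \textbf{equivalent}, written $z\sim z'$, if $\sigma(x+ty)=\sigma(x'+ty')$ for all $t\in\R$. The equivalence class of $z$ is denoted by $\Lambda_z$.
\end{enumerate}
\end{Definition}

Thus $\N/\!\sim$ is the space of paths in the leaf space which are traced out by lines normal to the leaves. It takes the place of the symplectic quotient. For $w\in V^c$ we also need the complex subspace
$$H_w:=\{\nabla f(w)\,|\,f\in A^c\}=\operatorname{span}_{\C}\{\nabla f_1(w),\dots,\nabla f_k(w)\}.$$
It contains $w$, since $r^2\in A$, and satisfies $H_{cw}=H_w$ for $c\in\C^*$.

\subsection{The main theorem}

\begin{TheoremABC}[\textbf{Kempf--Ness theorem}]\label{ThmA}
Let $A$ be a Laplacian algebra.
\begin{enumerate}
\item For every $z\in V^c$,
$$z\text{ is minimal}\quad\Longleftrightarrow\quad z\text{ is horizontal}\quad\Longleftrightarrow\quad \bar z\in H_z .$$
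\item For every $p\in Z$ the minimal vectors in $\sigma^{-1}(p)$ form exactly one equivalence class. It is a compact submanifold diffeomorphic to a leaf.
\item The map $\sigma:\N\to Z$ is proper and induces a homeomorphism from $\N/\!\sim$ onto $Z$.
\end{enumerate}
\end{TheoremABC}

\begin{proof} See Section \ref{SecKN}. \end{proof}

For group actions this is due to Kempf--Ness \cite{KN}; see also \cite{PS,Schwarz}. The classical proof uses the convexity of $t\mapsto|e^{\ii t\xi}z|^2$ along one-parameter subgroups. No such curves are available here. We certify the minimality of a horizontal vector $z$ by basic polynomials instead. We construct a probability measure $\nu_z$ on $\Lambda_z$ for which the polynomials
\begin{equation}\label{EqPeak}
F_m(w):=\int_{\Lambda_z}(w\cdot\bar z')^m\,d\nu_z(z')
\end{equation}
lie in $A^c$. The phase of the integrand vanishes to third order along $\Lambda_z$, and this prevents cancellation at $w=z$. Superpositions of coherent states along Legendrian submanifolds are familiar from geometric quantization; see Borthwick--Paul--Uribe \cite{BPU}. We need only an elementary case of their asymptotics and prove it directly.

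\subsection{Consequences of the main theorem}

The identity $2\Gamma(f,g)=\Delta(fg)-f\Delta g-g\Delta f$ shows that $A$ is closed under $\Gamma$. Hence there is a symmetric matrix $B=(B_{ij})$ of real polynomials with
$$\Gamma(f_i,f_j)=B_{ij}\circ\sigma ,$$
and the restriction of $B$ to $Z$ is uniquely determined.

\begin{TheoremABC}[\textbf{Inequalities defining the leaf space}]\label{ThmB}
For every Laplacian algebra,
$$\sigma(V)=\{p\in Z\cap\R^k\,|\,B(p)\text{ is positive semidefinite}\}.$$
\end{TheoremABC}

\begin{proof} See Section \ref{SecPS}. \end{proof}

For the symmetric group and the power sums this is the criterion of Hermite and Sylvester for a real polynomial to have only real roots. For compact groups it was proposed by Abud--Sartori \cite{AS} and proven by Procesi--Schwarz \cite{PS}. Moustrou--Riener--Schabert \cite{MRS} recently gave another proof for finite groups. Both proofs use group elements which carry a vector to its complex conjugate. We follow Procesi--Schwarz in comparing a minimal vector with its conjugate, and make the comparison with the polynomials (\ref{EqPeak}).

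\begin{Remark}[\textbf{Isoparametric foliations}]
Let $f_1=r^2$ and let $f_2$ be a Cartan--M\"unzner polynomial of degree $g$. Then $B_{11}=4p_1$, $B_{12}=2gp_2$ and $B_{22}=g^2p_1^{g-1}$. Theorem \ref{ThmB} gives the familiar inequalities $p_1\ge0$ and $p_2^2\le p_1^g$.
\end{Remark}

\begin{Remark}[\textbf{On the assumption $\Delta A\subset A$}]
The statement of Theorem \ref{ThmB} makes sense for any finitely generated algebra which contains $r^2$ and is closed under $\Gamma$. It is false in this generality. Let $V=\R^2$, $h=x_1^2+2x_2^2$ and $A=\R[r^2]+h^2\R[V]$. This algebra is closed under $\Gamma$, and it is finitely generated because $\R[V]$ is finite over $\R[r^2,h^2]$. Choose $f_1=r^2$ and the other generators in $h^2\R[V]$. At $z=(\sqrt2,\ii)$ we have $h(z)=0$, so $p:=\sigma(z)=(1,0,\dots,0)$ and $B(p)=\operatorname{diag}(4,0,\dots,0)$. But $p\notin\sigma(V)$, since $h$ has no zero on the real unit circle.
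\end{Remark}

Let $c_j\in A$ be the sum of the principal $j\times j$ minors of the matrix $(\Gamma(f_i,f_l))$. Let $T\subset A$ be the set of finite sums of elements $g^2\prod_{j\in J}c_j$ with $g\in A$ and $J\subset\{1,\dots,k\}$.

\begin{Cor}[\textbf{Positive basic polynomials}]\label{CorPos}
The set $\sigma(V)$ is basic closed semialgebraic. A polynomial $f\in A$ is nonnegative on $V$ if and only if $sf=f^{2m}+t$ for some $s,t\in T$ and some integer $m\ge0$. If $f\in A$ is positive on the unit sphere, then $f\in T+(1-r^2)A$.
\end{Cor}

\begin{proof}
A real symmetric matrix is positive semidefinite if and only if the elementary symmetric functions of its eigenvalues are nonnegative. So $\sigma(V)$ is defined in $Z\cap\R^k$ by $c_1,\dots,c_k\ge0$. Now apply the Positivstellensatz of Krivine--Stengle \cite[Section 4.4]{BCR} to this set and that of Schm\"udgen \cite{Schm} to its compact subset $\{r^2=1\}$.
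\end{proof}

For a polynomial $f$ let $\|f\|$ be the maximum of $|f|$ on the closed unit ball of $V^c$.

\begin{TheoremABC}[\textbf{Sharp length formula}]\label{ThmC}
For every $z\in V^c$,
$$\min\{|w|\,|\,\sigma(w)=\sigma(z)\}=\sup_f\left(\frac{|f(z)|}{\|f\|}\right)^{1/\deg f},$$
where $f$ ranges over the nonzero homogeneous elements of $A^c$ of positive degree.
\end{TheoremABC}

\begin{proof} See Section \ref{SecKN}. \end{proof}

\begin{TheoremABC}[\textbf{Retraction of complex level sets}]\label{ThmD}
For every $p\in Z$ the set of minimal vectors in $\sigma^{-1}(p)$ is a deformation retract of $\sigma^{-1}(p)$. In particular every complex level set, singular or not, has the homotopy type of a leaf.
\end{TheoremABC}

\begin{proof} See Section \ref{SecRetract}. \end{proof}

For group actions, formulas of the type of Theorem \ref{ThmC} are studied by Franks--Walter \cite{FW}, and Theorem \ref{ThmD} is contained in the work of Neeman \cite{Neeman} and Schwarz \cite{Schwarz} on the gradient flow of the squared norm of the moment map.

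Finally, consider the great circles $\gamma(\theta)=\cos\theta\,x+\sin\theta\,y$ with $x,y$ orthonormal and $y\perp T_xL_x$. Their projections $\sigma\circ\gamma$ are the quotient geodesics of the leaf space of the sphere \cite{MR20}. Let $\mathcal{G}$ be the space of these projections modulo shifts of $\theta$, with the quotient topology.

\begin{Cor}[\textbf{The space of geodesics}]\label{CorGeod}
$\mathcal{G}$ is homeomorphic to the set of complex points of $\operatorname{Proj}(A^c/r^2A^c)$.
\end{Cor}

\begin{proof}
The circles correspond to the vectors $z=x+\ii y\in\N$ with $z\cdot z=0$ and $|z|^2=2$, and $\gamma(\theta)=\re(e^{-\ii\theta}z)$. Shifts of $\theta$ correspond to multiplication by $S^1$. By homogeneity, two circles have the same projection if and only if the vectors are equivalent. Theorem \ref{ThmA} therefore gives a continuous bijection from $\mathcal{G}$ to the quotient of $(Z\cap\{r^2=0\})\setminus\{0\}$ by the weighted action of $\C^*$. The source is compact and the target is Hausdorff.
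\end{proof}

\section{Preliminaries}

\subsection{The Reynolds operator}

The material of this subsection is known \cite{LR,MR20}. We include proofs in the form needed later. In orthonormal coordinates, the Fischer product of $h=\sum h_\alpha w^\alpha$ and $g=\sum g_\alpha w^\alpha$ is $\langle h,g\rangle:=\sum\alpha!\,h_\alpha\bar g_\alpha$. Multiplication by a real polynomial $f$ is adjoint to $f(\partial)$. If $h$ is homogeneous of degree $m$ and $g(w)=(w\cdot\bar v)^m$, then
\begin{equation}\label{EqRep}
\langle h,g\rangle=m!\,h(v).
\end{equation}
The algebra $A$ is graded, because it is preserved by the Euler operator $\frac12\Gamma(r^2,\cdot)$. Let $E:\C[V]\to A^c$ be the orthogonal projection, defined degree by degree. It maps real polynomials to $A$.

\begin{Lemma}\label{LemmaE}
\begin{enumerate}
\item $E$ commutes with $\Delta$, with multiplication by $f$ and with $\Gamma(f,\cdot)$ for all $f\in A^c$.
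\item $A$ is finitely generated and $\sigma(V^c)=Z$.
\item Let $\nu$ be a finite real measure on $V^c$ with compact support such that $\int h\,d\nu=0$ for all $h\in\ker E$. Then $w\mapsto\int(w\cdot\bar v)^m\,d\nu(v)$ lies in $A^c$ for every $m\ge0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $f\in A$ be homogeneous of degree $d$. The $d$-fold commutator of $\Delta$ with multiplication by $f$ is $2^dd!\,f(\partial)$. So multiplication by $f$ and its adjoint both preserve $A^c$, and hence both commute with $E$. This includes $\Delta=r^2(\partial)$, and $2\Gamma(f,\cdot)=[\Delta,f]-(\Delta f)$ gives the rest of the first part.

Choose homogeneous $f_1,\dots,f_k\in A$ which generate the ideal of $\R[V]$ spanned by the elements of $A$ of positive degree. Applying $E$ to $f=\sum h_jf_j$ and using induction on the degree shows that they generate $A$. If $\mathfrak m\subset A^c$ is a maximal ideal, then $E(\mathfrak m\C[V])\subset\mathfrak m$. So $\mathfrak m\C[V]$ is a proper ideal and has a zero. This proves the second part.

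By (\ref{EqRep}), the polynomial in the third part is orthogonal to $\ker E$.
\end{proof}

\begin{Lemma}\label{LemmaMeasure}
For every $x\in V$ there is a unique probability measure $\nu_x$ on $L_x$ with $Eh(x)=\int h\,d\nu_x$ for all polynomials $h$. It depends only on the leaf. For every closed ball $D\subset V$ centered at the origin and every continuous function $\psi$ on $D$,
\begin{equation}\label{EqFubini}
\int_D\psi(x)\,dx=\int_D\left(\int\psi\,d\nu_x\right)dx .
\end{equation}
\end{Lemma}

\begin{proof}
Let $S$ be a sphere centered at the origin. The mean over $S$ of a homogeneous polynomial $h$ of degree $d$ is zero for odd $d$ and a fixed multiple of the constant $\Delta^{d/2}h$ for even $d$. By Lemma \ref{LemmaE} it follows that
\begin{equation}\label{EqSphere}
\int_Sf\,Eh=\int_SE(fh)=\int_Sfh\qquad\text{for all }f\in A,\ h\in\C[V].
\end{equation}
Suppose $h$ is real and nonnegative on $S$. Take $f=q(Eh)$ and let the polynomial $q(t)$ converge to $\max\{-t,0\}$ uniformly on $Eh(S)$. The left side of (\ref{EqSphere}) tends to $-\int_S\max\{-Eh,0\}^2$, and the right side has a nonnegative limit. Hence $Eh\ge0$ on $S$.

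For $x\in S$, the Riesz representation theorem now gives a unique probability measure $\nu_x$ on $S$ which represents $h\mapsto Eh(x)$. It is supported on $L_x$, because the polynomial $\sum_j(f_j-f_j(x))^2\in A$ has integral zero. For $x=0$ take the Dirac measure. Equation (\ref{EqFubini}) holds for polynomials by (\ref{EqSphere}), and in general by uniform approximation.
\end{proof}

\subsection{Normal vectors and gradients}

A real vector in $H_x$, with $x\in V$, is the gradient of an element of $A$ and hence normal to $L_x$. The converse can fail on singular leaves. It holds after a small displacement along the vector.

\begin{Lemma}\label{LemmaNormal}
Let $x,y\in V$.
\begin{enumerate}
\item $x+\ii y\in\N$ if and only if $\dist(x+ty,L_x)=t|y|$ for some $t>0$. In particular $\N$ is semialgebraic.
\item If $x+\ii y\in\N$, then $y\in H_{x+ty}$ for all sufficiently small $t>0$.
\end{enumerate}
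\end{Lemma}

\begin{proof}
The first part follows from the tubular neighborhood theorem and the Tarski--Seidenberg theorem.

For the second part let $u:=\frac12\chi(\dist(\cdot,L_x)^2)$, where $\chi$ is smooth, has small support, and satisfies $\chi(s)=s$ near $0$. By Theorem \ref{ThmMR} the function $u$ is smooth, compactly supported and constant on the leaves. Moreover $\nabla u(x+ty)=ty$ for small $t$. It thus suffices to show $\nabla u(a)\in H_a$ for all $a\in V$.

The convolution of $u$ with the heat kernel is
$$u_s(a)=\frac{e^{-r^2(a)/4s}}{(4\pi s)^{n/2}}\sum_{m=0}^\infty\frac{P_m(a)}{(2s)^mm!},\qquad P_m(a):=\int_V(a\cdot v)^me^{-|v|^2/4s}u(v)\,dv .$$
On a centered ball containing its support, $e^{-|v|^2/4s}u(v)$ is a uniform limit of elements of $A$, by the Stone--Weierstrass theorem. By (\ref{EqSphere}) its integral against any $h\in\ker E$ vanishes. So $P_m\in A$ by Lemma \ref{LemmaE}. The series converges locally uniformly together with its derivatives, and therefore $\nabla u_s(a)\in H_a$. Now let $s\to0$.
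\end{proof}

\section{Horizontal vectors}

We first show that $E$ commutes with translation along gradients, for complex as well as real times. This gives a representation of $E$ at every horizontal vector by a positive measure. We then estimate this measure and prove that $\N$ is closed.

\subsection{Translation along gradients}

For real $\tau$ and $f$, the next lemma is an algebraic form of the equifocality \cite{AT,MR20} and the basic mean curvature \cite{AR} of the leaves.

\begin{Lemma}\label{LemmaTransport}
Let $f\in A^c$ and define $\phi_\tau(w):=w+\tau\nabla f(w)$ for $\tau\in\C$.
\begin{enumerate}
\item $E(h\circ\phi_\tau)=(Eh)\circ\phi_\tau$ for all $h\in\C[V]$. In particular $\sigma(w)=\sigma(w')$ implies $\sigma(\phi_\tau(w))=\sigma(\phi_\tau(w'))$.
\item For each $w\in V^c$ we have $\nabla f(w)\in H_{\phi_\tau(w)}$ for all but finitely many $\tau\in\C$.
\end{enumerate}
\end{Lemma}

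\begin{proof}
Treat $\tau$ as a formal variable. Since $A^c$ is closed under $\Gamma$, the Hamilton--Jacobi equation
$$\partial_\tau S=-\tfrac12\Gamma(S,S),\qquad S|_{\tau=0}=f$$
has a unique solution $S\in A^c[[\tau]]$. The vector valued series $U:=(\nabla S)\circ\phi_\tau-\nabla f$ satisfies
$$\partial_\tau U=-\big((\Hess S)\circ\phi_\tau\big)U,\qquad U|_{\tau=0}=0 .$$
Hence $U=0$, that is,
\begin{equation}\label{EqHJ}
(\nabla S)\circ\phi_\tau=\nabla f .
\end{equation}
Let $\Phi h:=h\circ\phi_\tau$. By (\ref{EqHJ}) we have $\partial_\tau\Phi=\Phi\circ\Gamma(S,\cdot)$. Since $E$ commutes with $\Gamma(S,\cdot)$, the commutator $E\Phi-\Phi E$ satisfies the same linear equation. It vanishes at $\tau=0$ and hence identically. Both sides of the asserted identity are polynomial in $\tau$, so it holds for all $\tau\in\C$. For $h\in A^c$ it says $h\circ\phi_\tau\in A^c$. This proves the first part.

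Each coefficient of $S$ is a polynomial in $f_1,\dots,f_k$. So (\ref{EqHJ}) shows that the linear system
$$\nabla f(w)=\sum_{j=1}^k b_j\,\nabla f_j(\phi_\tau(w))$$
has a solution with $b_j\in\C[[\tau]]$. Its coefficients are polynomials in $\tau$, so it also has a solution with $b_j\in\C(\tau)$. Evaluate this solution away from its poles.
\end{proof}

\subsection{The measure on an equivalence class}

\begin{Lemma}\label{LemmaEquiv}
Let $z=x+\ii y$ and $z'=x'+\ii y'$ be equivalent. Then $\sigma(z)=\sigma(z')$, $|x|=|x'|$ and $|y|=|y'|$. If $z$ is horizontal, then so is $z'$.
\end{Lemma}

\begin{proof}
The polynomial identity $\sigma(x+ty)=\sigma(x'+ty')$ also holds at $t=\ii$. Since $r^2\in A$, it implies $|x+ty|=|x'+ty'|$ for real $t$. Finally $L_x=L_{x'}$, and $\dist(x+ty,L_x)=\dist(x'+ty',L_x)$ by Theorem \ref{ThmMR}. Now apply Lemma \ref{LemmaNormal}.
\end{proof}

In what follows $D(a,\epsilon)$ is the open ball with center $a$ and radius $\epsilon$.

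\begin{Proposition}\label{PropClass}
Let $z=x+\ii y\in\N$. Then $\Lambda_z$ is a compact submanifold diffeomorphic to a leaf. There exist a probability measure $\nu_z$ on $\Lambda_z$ and constants $c,C>0$ with the following properties.
\begin{enumerate}
\item For all $h\in\C[V]$ and $\tau\in\C$,
\begin{equation}\label{EqAverage}
Eh(x+\tau y)=\int_{\Lambda_z}h(x'+\tau y')\,d\nu_z(x'+\ii y').
\end{equation}
\item $\nu_z(D(z',\epsilon))\ge c\,\epsilon^n$ for all $z'\in\Lambda_z$ and $0<\epsilon\le1$.
\item The map $\re:\Lambda_z\to L_x$ is surjective.
\item For all $z',z''\in\Lambda_z$,
\begin{equation}\label{EqCubic}
|\im(z'\cdot\bar z'')|\le C|z'-z''|^3 .
\end{equation}
\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma \ref{LemmaNormal} there are $t_0>0$ and $f\in A$ such that $y=\nabla f(a)$, where $a:=x+t_0y$. Define
$$\phi:L_a\to V^c,\qquad\phi(a'):=a'+(\ii-t_0)\nabla f(a').$$
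Then $\phi(a)=z$, and the linear map $x'+\ii y'\mapsto x'+t_0y'$ is a left inverse of $\phi$. So $\phi$ is a bi-Lipschitz smooth embedding.

\medskip
\textbf{Step 1:} \textit{$\Lambda_z=\phi(L_a)$, and $\nu_z:=\phi_*\nu_a$ satisfies (\ref{EqAverage}).}
\medskip

If $x'+\ii y'=\phi(a')$, then $x'+\tau y'=a'+(\tau-t_0)\nabla f(a')$. Hence Lemma \ref{LemmaTransport} gives both $\phi(L_a)\subset\Lambda_z$ and (\ref{EqAverage}).

Conversely let $x'+\ii y'\sim z$. Then $a':=x'+t_0y'\in L_a$. Differentiating $f(x'+ty')=f(x+ty)$ at $t=t_0$ gives $\nabla f(a')\cdot y'=|y|^2$. Moreover $|y'|=|y|$, and $|\nabla f(a')|=|y|$ because $\Gamma(f,f)\in A$. Thus $y'=\nabla f(a')$ and $x'+\ii y'=\phi(a')$.

\medskip
\textbf{Step 2:} \textit{For all $b\in V$ and $\epsilon>0$,}
\begin{equation}\label{EqMass}
\nu_b(D(b,2\epsilon))\ge\left(\frac{\epsilon}{|b|+\epsilon}\right)^n .
\end{equation}

We claim that
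\begin{equation}\label{EqCompare}
\nu_v(D(b,\epsilon))\le\nu_b(D(b,2\epsilon))\qquad\text{for all }v\in V .
\end{equation}
The left side vanishes unless $L_v$ meets $D(b,\epsilon)$, so we may assume $|v-b|<\epsilon$. Let $b_1\in L_b$ be a point nearest to $v$. Then $w:=b_1+\ii(v-b_1)$ is horizontal, and $|y'|=|v-b_1|<\epsilon$ for all $x'+\ii y'\in\Lambda_w$. Apply Step 1 to $w$, with $\tau=0$ and $\tau=1$. It shows that $\nu_b$ and $\nu_v$ are the images of $\nu_w$ under $x'+\ii y'\mapsto x'$ and $x'+\ii y'\mapsto x'+y'$ respectively. This proves (\ref{EqCompare}). Now apply (\ref{EqFubini}) on the ball of radius $|b|+\epsilon$, with continuous functions $\psi\ge0$ increasing to the indicator function of $D(b,\epsilon)$. Together with (\ref{EqCompare}) this gives (\ref{EqMass}).

\medskip
\textbf{Step 3:} \textit{Properties 2 and 3 hold.}
\medskip

Property 2 follows from (\ref{EqMass}) for $b\in L_a$, because $\phi$ is Lipschitz. By (\ref{EqMass}) the support of $\nu_x$ is all of $L_x$. By (\ref{EqAverage}) with $\tau=0$, the measure $\nu_x$ is concentrated on the compact subset $\re(\Lambda_z)$ of $L_x$. This proves property 3.

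\medskip
\textbf{Step 4:} \textit{Property 4 holds.}
\medskip

Let $z'=\phi(a')$ and $z''=\phi(a'')$, and put $y':=\nabla f(a')$ and $y'':=\nabla f(a'')$. Since $\Gamma(r^2,f)\in A$, we have $a'\cdot y'=a''\cdot y''$. Therefore
$$\im(z'\cdot\bar z'')=a''\cdot y'-a'\cdot y''=(a''-a')\cdot(y'+y'').$$
The trapezoidal rule on the segment from $a'$ to $a''$ gives
$$0=f(a'')-f(a')=\tfrac12(a''-a')\cdot(y'+y'')+O(|a''-a'|^3),$$
uniformly in $a',a''\in L_a$. Since $\phi$ is bi-Lipschitz, (\ref{EqCubic}) follows.
\end{proof}

\subsection{Limits of horizontal vectors}

For a singular Riemannian foliation the next statement is immediate, since the leaves are spanned by smooth vector fields. Limits of horizontal curves for general submetries are studied by Kapovitch--Lytchak \cite{KL}. We give a direct proof. It uses curve selection, semialgebraic choice and $C^1$ cell decomposition (see \cite{vdD}).

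\begin{Proposition}\label{PropClosed}
$\N$ is closed in $V^c$.
\end{Proposition}

\begin{proof}
Let $z=x+\ii y$ lie in the closure of $\N$. Choose a continuous semialgebraic path $z(s)=x(s)+\ii y(s)$, $0\le s\le1$, with $z(0)=z$ and $z(s)\in\N$ for $s>0$. We may assume $\ell:=\dim T_xL_x>0$. Writing $L_x$ locally as a graph over $T_xL_x$, we obtain a smooth semialgebraic embedding $\iota:Q\to L_x$ of a closed cube $Q\subset\R^\ell$. By Theorem \ref{ThmMR} there is a semialgebraic map $u:Q\times(0,1)\to V$ with
$$\iota(q)+u(q,s)\in L_{x(s)},\qquad|u(q,s)|\le|x(s)-x| .$$

Fix an integer $j\ge1$. Choose a cylindrical cell decomposition of $Q\times(0,1)$ such that, on each open cell, $u$ is $C^1$ and all the functions $\partial u_\alpha/\partial q_\beta\pm1/j$ have constant sign. One of the open cells has the form $\{(q,s)\,|\,q\in U,\ 0<s<\theta(q)\}$ with $U$ open and $\theta$ continuous and positive. On this cell
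$$|\partial u_\alpha/\partial q_\beta|\le1/j\qquad\text{for all }\alpha,\beta .$$
Indeed, otherwise integration along a fixed short segment in $U$ would contradict the uniform convergence $u(\cdot,s)\to0$ as $s\to0$.

Pick $(q_j,s_j)$ in this cell with $s_j<1/j$, and put $x_j':=\iota(q_j)+u(q_j,s_j)$. By property 3 in Proposition \ref{PropClass} there is $y_j'$ with $x_j'+\ii y_j'\sim z(s_j)$. By Lemma \ref{LemmaEquiv} the vectors $y_j'$ are bounded, and $y_j'$ is orthogonal to the tangent vectors $\partial_\beta\iota(q_j)+\partial_\beta u(q_j,s_j)$ of $L_{x(s_j)}$. Pass to a subsequence with $q_j\to q$ and $y_j'\to y'$. Then $y'$ is orthogonal to all $\partial_\beta\iota(q)$, so $\iota(q)+\ii y'$ is horizontal. It is equivalent to $z$ by continuity. Hence $z\in\N$ by Lemma \ref{LemmaEquiv}.
\end{proof}

\begin{Cor}\label{CorCritical}
If $\bar z\in H_z$, then $z\in\N$.
\end{Cor}

\begin{proof}
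Write $z=x+\ii y$. By Lemma \ref{LemmaTransport}, the space $H_{z+\tau\bar z}$ contains $\bar z$ for all but finitely many $\tau$. It also contains $z+\tau\bar z$, and hence $y$. For $\tau=e^{-2\ii\theta}$ we have $z+\tau\bar z=2e^{-\ii\theta}x_\theta$, where $x_\theta:=\re(e^{\ii\theta}z)$. So for all small $\theta\ne0$ we get $y\in H_{x_\theta}$ and thus $x_\theta+\ii y\in\N$. Let $\theta\to0$ and use Proposition \ref{PropClosed}.
\end{proof}

\section{Peak polynomials and the Kempf--Ness theorem}

\subsection{Peak polynomials}

Fix $z\in\N$ with $|z|=1$, and define $F_m$ by (\ref{EqPeak}) using the measure from Proposition \ref{PropClass}. By (\ref{EqAverage}) with $\tau=\ii$, this measure annihilates $\ker E$. So Lemmas \ref{LemmaE} and \ref{LemmaEquiv} give
\begin{equation}\label{EqUpper}
F_m\in A^c,\qquad|F_m(w)|\le|w|^m\quad\text{for all }w\in V^c .
\end{equation}
For a unit vector $w\in V^c$ let
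$$\Omega_w:=\{\zeta\in S^1\,|\,\zeta w\in\Lambda_z\}.$$
This set is finite. Indeed, (\ref{EqCubic}) gives $|\im(\zeta\bar\zeta')|\le C|\zeta-\zeta'|^3$ for $\zeta,\zeta'\in\Omega_w$, which fails for distinct points that are sufficiently close.

\begin{Proposition}\label{PropPeak}
Let $w\in V^c$ be a unit vector.
\begin{enumerate}
\item If $\Omega_w=\emptyset$, then $F_m(w)$ tends to zero exponentially.
\item Suppose $\Omega_w\ne\emptyset$, and let $m\to\infty$ along a sequence such that $\zeta^m\to1$ for all $\zeta\in\Omega_w$. Along this sequence,
$$\liminf\ m^{n/2}|F_m(w)|>0,\qquad\frac{\nabla F_m(w)}{mF_m(w)}\longrightarrow\bar w .$$
\end{enumerate}
\end{Proposition}

\begin{proof}
For $z'\in\Lambda_z$ we have $|w\cdot\bar z'|\le1$, with equality if and only if $z'\in\Omega_ww$. The first part follows by compactness of $\Lambda_z$.

For the second part let $z'\in\Lambda_z$. Choose $\zeta\in\Omega_w$ such that $d=d(z'):=|z'-\zeta w|$ is as small as possible, and put $\lambda:=\zeta w\cdot\bar z'$. Both $z'$ and $\zeta w$ are unit vectors in $\Lambda_z$. Hence, by (\ref{EqCubic}),
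\begin{equation}\label{EqLambda}
\re\lambda=1-\tfrac12d^2,\qquad|\im\lambda|\le Cd^3 .
\end{equation}
Using (\ref{EqLambda}) for small $d$ and compactness elsewhere, we find $\kappa>0$ with $|\lambda|\le e^{-\kappa d^2}$ on $\Lambda_z$. The two integrals to be estimated are
$$F_m(w)=\int_{\Lambda_z}\bar\zeta^m\lambda^m\,d\nu_z,\qquad\frac1m\nabla F_m(w)=\int_{\Lambda_z}\bar\zeta^m\lambda^{m-1}\,\zeta\bar z'\,d\nu_z ,$$
and $|\zeta\bar z'-\bar w|=d$.

The region $\{d>m^{-2/5}\}$ contributes $O(e^{-\kappa m^{1/5}})$ to both. On its complement, (\ref{EqLambda}) gives $\log\lambda=-\frac12d^2+O(d^3)$. There $\lambda^m$ and $\lambda^{m-1}$ are both equal to $e^{-md^2/2}(1+O(m^{-1/5}))$, uniformly in $z'$. Put
$$I_m:=\int_{\{d\le m^{-2/5}\}}e^{-md^2/2}\,d\nu_z .$$
Property 2 in Proposition \ref{PropClass} yields
$$I_m\ge e^{-1/2}\,\nu_z(\{d\le m^{-1/2}\})\ge e^{-1/2}c\,m^{-n/2}.$$
Thus the first region contributes $o(I_m)$. Since $\bar\zeta^m\to1$, we obtain
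$$F_m(w)=I_m(1+o(1)),\qquad\frac1m\nabla F_m(w)=I_m(\bar w+o(1)),$$
and both assertions follow.
\end{proof}

\begin{Cor}\label{CorPeak}
Let $z\in\N$ and let $w\in V^c$ satisfy $\sigma(w)=\sigma(z)$. Then $|w|\ge|z|$. If $|w|=|z|$, there is a sequence $g_j\in A^c$ with
$$\nabla g_j(z)\to\bar z,\qquad\nabla g_j(w)\to\bar w .$$
\end{Cor}

\begin{proof}
The case $z=0$ is trivial, and after rescaling we may assume $|z|=1$. For every finite subset of $S^1$, Dirichlet's approximation theorem provides a sequence $m\to\infty$ along which the $m$-th powers of all its elements tend to $1$. We have $1\in\Omega_z$ and $F_m(w)=F_m(z)$. So Proposition \ref{PropPeak}, applied at $z$, shows that $F_m(w)$ does not decay exponentially. By (\ref{EqUpper}) this forces $|w|\ge1$.

If $|w|=1$, it also forces $\Omega_w\ne\emptyset$. Choose a sequence $m_j$ as above for the finite set $\Omega_z\cup\Omega_w$, and put $g_j:=F_{m_j}/(m_jF_{m_j}(z))$. Then apply Proposition \ref{PropPeak} at $z$ and at $w$.
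\end{proof}

\subsection{Proof of the Kempf--Ness theorem}\label{SecKN}

\begin{proof}[Proof of Theorem \ref{ThmA}]
We argue in four steps.

\medskip
\textbf{Step 1:} \textit{A vector $z$ is horizontal if and only if $\bar z\in H_z$. Every horizontal vector is minimal.}
\medskip

If $z\in\N$, then $z$ is minimal by Corollary \ref{CorPeak}. The same corollary with $w=z$ gives $\bar z\in H_z$, since $H_z$ is closed. The converse is Corollary \ref{CorCritical}.

\medskip
\textbf{Step 2:} \textit{For every $p\in Z$ the level set $\sigma^{-1}(p)$ contains a horizontal vector.}
\medskip

By Lemma \ref{LemmaE} there is a point $w_0\in\sigma^{-1}(p)$. For $j\ge1$ let $w_j$ minimize the proper function $|w|^2+j|\sigma(w)-p|^2$ on $V^c$. Its holomorphic derivative vanishes at $w_j$, that is,
$$\bar w_j+j\sum_{l=1}^k\overline{(f_l(w_j)-p_l)}\,\nabla f_l(w_j)=0 .$$
So $w_j\in\N$ by Step 1. Moreover $|w_j|^2+j|\sigma(w_j)-p|^2\le|w_0|^2$. Hence a subsequence converges to a point of $\sigma^{-1}(p)$, and this point is horizontal by Proposition \ref{PropClosed}.

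\medskip
\textbf{Step 3:} \textit{If $z\in\N$, then the set of minimal vectors in $\sigma^{-1}(\sigma(z))$ is $\Lambda_z$.}
\medskip

The elements of $\Lambda_z$ are minimal by Step 1 and Lemma \ref{LemmaEquiv}. Conversely, suppose $\sigma(w)=\sigma(z)$ and $|w|=|z|$, and choose $g_j$ as in Corollary \ref{CorPeak}. By Lemma \ref{LemmaTransport},
$$\sigma(w+\tau\nabla g_j(w))=\sigma(z+\tau\nabla g_j(z))\qquad\text{for all }\tau\in\C .$$
In the limit we get $\sigma(w+\tau\bar w)=\sigma(z+\tau\bar z)$. Homogeneity and continuity then give $\sigma(\alpha w+\beta\bar w)=\sigma(\alpha z+\beta\bar z)$ for all $\alpha,\beta\in\C$. Taking $\alpha=\bar\beta=(1-\ii t)/2$ with $t\in\R$ shows $w\sim z$.

\medskip
\textbf{Step 4:} \textit{Conclusion.}
\medskip

Steps 2 and 3 and Proposition \ref{PropClass} prove the second part of the theorem. Together with Lemma \ref{LemmaEquiv} they show that every minimal vector is horizontal, which completes the first part.

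The only minimal vector in $\sigma^{-1}(0)$ is $0$. So $\max_l|f_l|^{1/\deg f_l}$ has a positive minimum $\delta$ on the compact set $\N\cap\{|z|=1\}$. By homogeneity it is at least $\delta|z|$ at every $z\in\N$. Thus $\sigma:\N\to Z$ is a proper continuous surjection, and hence a quotient map. Its fibers are the equivalence classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Both sides depend only on $\sigma(z)$ and are homogeneous of degree one. By Theorem \ref{ThmA} we may assume that $z$ is horizontal, and after discarding the case $z=0$, that $|z|=1$. Then the left side equals $1$ and the right side is at most $1$. By (\ref{EqUpper}) we have $\|F_m\|\le1$, and $\limsup|F_m(z)|^{1/m}=1$ by Proposition \ref{PropPeak}.
\end{proof}

\section{Real points and complex level sets}

\subsection{Proof of the inequalities}\label{SecPS}

\begin{proof}[Proof of Theorem \ref{ThmB}]
For $x\in V$ the matrix $B(\sigma(x))$ is the Gram matrix of real vectors. Hence it is positive semidefinite.

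Conversely, let $p\in Z\cap\R^k$ and suppose that $B(p)$ is positive semidefinite. Let $z=x+\ii y\in\N$ be a vector with $\sigma(z)=p$, as provided by Theorem \ref{ThmA}. Every $h\in A$ has the form $q\circ\sigma$ with a real polynomial $q$. The vector $b:=\nabla q(p)$ is real, and so
\begin{equation}\label{EqPositive}
\nabla h(z)\cdot\nabla h(z)=b^TB(p)\,b\ge0\qquad\text{for all }h\in A .
\end{equation}
Since $p$ is real, $\sigma(\bar z)=p$. Corollary \ref{CorPeak} with $w=\bar z$ gives $g_j\in A^c$ with $\nabla g_j(z)\to\bar z$ and $\nabla g_j(\bar z)\to z$. Write $g_j=u_j+\ii v_j$ with $u_j,v_j\in A$. Then
$$\nabla u_j(z)=\tfrac12\Big(\nabla g_j(z)+\overline{\nabla g_j(\bar z)}\Big)\longrightarrow\bar z .$$
Therefore the polynomials $h_j:=\frac12r^2-u_j\in A$ satisfy $\nabla h_j(z)\to z-\bar z=2\ii y$. By (\ref{EqPositive}) we get $-4|y|^2\ge0$. So $y=0$ and $p=\sigma(x)\in\sigma(V)$.
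\end{proof}

\begin{Remark}[\textbf{The remaining real points}]
Let $z=x+\ii y\in\N$. Applying Theorem \ref{ThmA} to $z$ and $\bar z$ shows that $\sigma(z)$ is real if and only if $\sigma(x+ty)=\sigma(x-ty)$ for all $t\in\R$. Thus the points of $(Z\cap\R^k)\setminus\sigma(V)$ correspond bijectively to the nonconstant paths $t\mapsto\sigma(x+ty)$, with $y\perp T_xL_x$, which retrace themselves at $t=0$.
\end{Remark}

\subsection{Proof of the retraction theorem}\label{SecRetract}

We use the following standard fact (see Durfee \cite{Durfee}).
\begin{itemize}
\item[\textbf{(S)}] Let $K$ be a compact semialgebraic set and let $\psi:K\to[0,\infty)$ be continuous and semialgebraic. Then the inclusion $\{\psi=0\}\subset\{\psi\le\eta\}$ is a homotopy equivalence for all sufficiently small $\eta>0$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{ThmD}]
Let $Y:=\sigma^{-1}(p)$, let $\rho$ be the minimal length of a vector in $Y$, and put $\psi(w):=|\sigma(w)-p|^2$. For $R\ge\rho$ and $\eta>0$ define
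$$Y_R:=Y\cap\{|w|\le R\},\qquad Y_R^\eta:=\{\psi\le\eta\}\cap\{|w|\le R\}.$$
Then $Y_\rho$ is the set of minimal vectors in $Y$.

\medskip
\textbf{Step 1:} \textit{For $\rho<R<R'$ the inclusion $Y_R\subset Y_{R'}$ is a homotopy equivalence.}
\medskip

By Theorem \ref{ThmA}, the map $\sigma|_{\N}$ is proper and $\N\cap Y=Y_\rho$. Hence $\N\cap\{\psi\le\eta\}\subset\{|w|<R\}$ for small $\eta$. Every small $\eta>0$ is a regular value of the real polynomial $\psi$. Suppose that $d|w|^2$ is a multiple of $d\psi$ at a point $w$ with $\psi(w)=\eta$. Comparing holomorphic derivatives gives $\bar w\in H_w$. So $w\in\N$ and $|w|<R$.

A partition of unity therefore yields a smooth vector field near the compact set $\{\psi\le\eta,\ R\le|w|\le R'\}$ which is tangent to $\{\psi=\eta\}$ and along which $|w|$ decreases at unit rate. Its flow retracts $Y_{R'}^\eta$ onto $Y_R^\eta$ by deformation. By \textbf{(S)}, the inclusions $Y_R\subset Y_R^\eta$ and $Y_{R'}\subset Y_{R'}^\eta$ are homotopy equivalences for small $\eta$. Step 1 follows.

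\medskip
\textbf{Step 2:} \textit{$Y_\rho$ is a deformation retract of $Y$.}
\medskip

Apply \textbf{(S)} to the function $|w|^2-\rho^2$ on $Y_{\rho+1}$. It shows that $Y_\rho\subset Y_R$ is a homotopy equivalence for $R$ close to $\rho$, and hence for all $R>\rho$ by Step 1. Every compact subset of $Y$ lies in some $Y_R$, so $Y_\rho\subset Y$ is a weak homotopy equivalence. The semialgebraic pair $(Y,Y_\rho)$ admits a locally finite triangulation, and Whitehead's theorem completes the proof.
\end{proof}

\end{document}
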